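# Complete weak basis invariants of optimal order for the quark sector of the universal seesaw model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the weak basis invariants needed to describe the quark sector of the three-generation universal seesaw model. Two sets of Yukawa couplings and singlet quark masses are related by a weak basis transformation if and only if their trace invariants of order at most 24 agree. In particular, CP is conserved if and only if these traces are real, and a real weak basis then exists. Degenerate masses, vanishing masses and texture zeros are all allowed. The order 24 is optimal: we give a CP violating point, with all quarks massive, at which every CP-odd polynomial invariant of lower order vanishes. The 19 invariants proposed earlier for this model do not decide CP conservation, even for nondegenerate masses.

## I. INTRODUCTION

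In the universal seesaw model [1], with gauge group $SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{Y'}$, the doublet quarks $q_L,q_R$ obtain their masses by mixing with vectorlike singlets $\mathcal U,\mathcal D$. With parity imposed, the model also addresses the strong CP problem [2]. Its quark sector is specified by four Yukawa matrices and two singlet mass matrices, up to weak basis transformations (WBTs).

Weak basis (WB) invariants were introduced as tests of CP violation in Ref. [3], and the ring of flavor invariants is studied in Ref. [4]. For vectorlike quarks within the standard model gauge group, see Ref. [5]. For the universal seesaw model, Kawasaki, Morozumi and Umeeda [6] counted $3N^2-3N+1$ phases for $N$ generations. For $N=3$ they constructed 19 CP-odd invariants of order at most 14, where the order is the degree in the six matrices and their adjoints. They did not show that the vanishing of these invariants implies CP conservation. The Hilbert series for one generation is given in Ref. [7].

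A complete criterion should cover degenerate spectra. Nearly degenerate singlet masses are, for example, one way to satisfy the bound on the radiatively induced $\bar\theta$ [8].

General invariant theory supplies such a criterion, but not its optimal order. Traces generate the invariants [9] and separate inequivalent points [10]. The trace of a product of seven or more $3\times3$ matrices is a polynomial in shorter traces [11,12], so order 36 suffices for the six flavor spaces of this model. This is the best earlier bound known to us. Bounds on the length of matrix algebras [13,14], applied to the total flavor dimension $n=18$, cannot give less than $2n-2=34$.

In this paper we show that the optimal order is exactly 24. The proof uses three known ideas: the nil identity that follows from the Cayley–Hamilton theorem [11,12], the counting of independent subwords of a word that cannot be shortened, and the use of rank-one elements [13]. We apply them to the lowest-order difference between the traces at two points.

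The paper is organized as follows. Section II states the result, and Sec. III gives the examples that prove optimality. In Sec. IV we study the lowest-order difference of traces, and in Sec. V we show that its order cannot exceed 24. Section VI concludes. Two auxiliary proofs are given in the appendices.

## II. WEAK BASIS INVARIANTS AS CLOSED WALKS

We label the flavor spaces of $q_L,\mathcal U_R,\mathcal U_L,q_R,\mathcal D_L,\mathcal D_R$ by the nodes $0,1,\dots,5$ of a hexagon. In the notation of Ref. [6], put

$$
X_{01}=y_{uL},\quad X_{12}=M_{\mathcal U}^\dagger,\quad X_{23}=y_{uR}^\dagger,\quad X_{34}=y_{dR},\quad X_{45}=M_{\mathcal D},\quad X_{50}=y_{dL}^\dagger , \tag{1}
$$

and $X_{v+1,v}=X_{v,v+1}^\dagger$, with indices modulo 6. A *point* is a choice of these six complex $3\times3$ matrices. A WBT acts as $X_{uv}\to V_u^\dagger X_{uv}V_v$ with unitary $V_u$. As in Ref. [6], CP is conserved when a point is related to its complex conjugate by a WBT. The QCD vacuum angle is not included.

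A walk $w=(v_0,\dots,v_n)$ along the edges has length $|w|=n$. We identify it with the product $X_{v_0v_1}\cdots X_{v_{n-1}v_n}$, so that $w^\dagger$ is the reversed walk. Closed walks have even length, and their traces are WB invariants. We use two published facts:

- Every polynomial invariant of order $n$ is a polynomial in traces of closed walks of length at most $n$ [9].
- Two points are related by a WBT if and only if the traces of all closed walks agree [10].

**Theorem.** *For three generations the following statements hold.*

*(i) Two points are related by a WBT if and only if $\operatorname{tr}w$ agrees at the two points for every closed walk with $|w|\le24$.*

*(ii) CP is conserved if and only if*

$$
\operatorname{Im}\operatorname{tr}w=0\quad\text{for every closed walk with }|w|\le 24 . \tag{2}
$$

*In that case there is a WB in which all six matrices are real.*

*(iii) There is a CP violating point, with all quarks massive, at which every CP-odd polynomial invariant of order less than 24 vanishes. Hence 24 cannot be lowered in (i) or (ii).*

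The criterion (2) is part (i) applied to a point and its complex conjugate. The real basis is constructed in Appendix B.

## III. CP VIOLATION INVISIBLE AT LOWER ORDERS

### A. A point that requires order 24

In suitable mass units, take $y_{uL}=y_{uR}=M_{\mathcal U}=1$, $M_{\mathcal D}=0$, $y_{dL}=A^{1/2}$ and $y_{dR}=C^{1/2}$, with the positive definite matrices

$$
A=\begin{pmatrix}1&0&0\\0&2&0\\0&0&3\end{pmatrix},\qquad
C=\begin{pmatrix}3&1&-i\\1&3&1\\ i&1&3\end{pmatrix}. \tag{3}
$$

The four Yukawa matrices are invertible, so both $6\times6$ quark mass matrices are invertible.

A closed walk with nonzero trace avoids $M_{\mathcal D}$, and its trace is that of a cyclic word in $A$ and $C$. Each letter takes two steps, and each change between $A$ and $C$ takes at least three more. A binary cyclic word with fewer than six letters, or with fewer than four changes, equals its own reversal and so has a real trace. Thus every trace of order less than $6\cdot2+4\cdot3=24$ is real. All invariants of order less than 24 then agree at this point and at its conjugate, so the CP-odd ones vanish.

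On the other hand, with $Z=y_{uL}M_{\mathcal U}^\dagger y_{uR}^\dagger$, there is a walk of length 24 with

$$
\operatorname{Im}\operatorname{tr}\left(A^2\,ZC^2Z^\dagger\,A\,ZCZ^\dagger\right)=(3+4+18)-(2+12+9)=2 . \tag{4}
$$

This is the Jarlskog invariant [3], with its two matrices placed three edges apart. It proves part (iii).

### B. A point with nondegenerate masses

Take all six matrices diagonal with distinct positive entries. Then multiply $y_{uR}$ from the left by $e^{i\varphi}S$, where $S$ is a cyclic permutation matrix and $\sin3\varphi\neq0$.

A walk that winds $\omega$ times around the hexagon gives $(e^{i\varphi}S)^{-\omega}$ times a positive diagonal matrix. Its trace is real for $\omega=0$ and vanishes unless 3 divides $\omega$. Hence all CP-odd invariants of order less than 18 vanish, including the 19 of Ref. [6]. The triple winding has a nonreal trace, so CP is violated.

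## IV. THE LOWEST-ORDER DIFFERENCE OF TRACES

Fix two inequivalent points, and let $\Delta(w)$ be the difference of their values of $\operatorname{tr}w$. Let $d$ be the smallest length at which $\Delta\ne0$. To prove part (i), we assume throughout this section and the next that

$$
d\ge26, \tag{5}
$$

and derive a contradiction.

### A. Critical walks

Put $T(w)=\Delta(w)$ for closed walks of length $d$, put $T(w)=0$ otherwise, and extend $T$ linearly. It is cyclic, and $T(w^\dagger)=T(w)^*$. We call $w$ *critical* if $T(w)\neq0$.

Let $x$ be a linear combination of walks with the same length and endpoints. We write $x\approx0$ if $T(xy)=0$ for all $y$. We call $x$ *reducible* if it equals one and the same combination of shorter walks at both points. By the minimality of $d$, reducibility implies $x\approx0$.

A *loop* at $v$ is a walk of positive length from $v$ to $v$. An *excursion* is a loop that does not visit $v$ in between. A closed walk that visits $v$ exactly $r$ times is a cyclic product of $r$ excursions. The *simple* excursions are the two *bounces* and the two *windings*,

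$$
K=X_{v,v+1}X_{v+1,v},\qquad H=X_{v,v-1}X_{v-1,v},\qquad W=X_{v,v+1}\cdots X_{v+5,v},\qquad W^\dagger . \tag{6}
$$

The argument does not depend on the physical meaning of the edges. We may therefore reflect the hexagon, which exchanges $K\leftrightarrow H$ and $W\leftrightarrow W^\dagger$.

The polarized Cayley–Hamilton identity writes the symmetrized product of three loops in terms of shorter walks. Its coefficients are polynomials in traces, and traces of order less than $d$ agree at the two points. Hence, for combinations $x,y,f$ of loops at one node,

$$
T(x^3f)=0,\qquad T(xyxf)=-T(x^2yf)-T(yx^2f). \tag{7}
$$

We use three consequences.

**(R1)** If two copies of a loop occur in a critical walk, one of them can be moved next to the other so that the walk stays critical. We cannot choose which copy moves.

**(R2)** No critical walk contains four disjoint copies of a loop. Indeed, (R1) reduces this to $T(x^2yx^2f)$, with $y$ or $f$ possibly empty, and this vanishes by Eq. (7).

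**(R3)** For loops $x,y,z$ we have $T(x^2yxz)=-T(x^2zxy)$. This follows by applying Eq. (7) to $x\cdot xyx\cdot z$.

### B. Nodes visited five or more times

Let $B_v$ be the algebra spanned by the identity and the loops at $v$, modulo $\approx$. Let $F_t$ be the span of the pairs of values, at the two points, of closed walks from $v$ of length at most $t$. The part of $B_v$ of length $t$ is a quotient of $F_t/F_{t-1}$. Pairs of $3\times3$ matrices form a space of dimension 18, so

$$
\dim B_v\le18 . \tag{8}
$$

If equality holds, then at this node $x\approx0$ implies that $x$ is reducible.

Let $\mathfrak m\subset B_v$ be spanned by the loops, and put $E=\mathfrak m/\mathfrak m^2$. The space $E$ is graded by length and has a basis of excursions. Let $r$ be the largest number of visits to $v$ by a critical walk. On products of $r$ loops, $T$ depends only on their classes in $E$. The *content* of a word records how often each letter occurs.

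**Lemma 1.** *If $r\ge5$, then $\dim B_v=18$, and either $(r,\dim E)=(6,2)$ or $(r,\dim E)=(5,3)$. The $r$ excursions of any critical walk with $r$ visits span $E$. For any basis of excursions, every critical word of $r$ basis elements can be rearranged, with the same content, into a critical word of the form*

$$
x^2y^2xy\quad(r=6),\qquad\qquad x^2y^2z\ \text{ or }\ x^2yxz\quad(r=5), \tag{9}
$$

*where $x,y,z$ are distinct basis elements.*

The proof is given in Appendix A. At such a node we have one further rule.

**(R4)** If a critical walk contains $WW^\dagger$, then $H\ne0$ in $E$. If it contains $W^\dagger W$, then $K\neq0$ in $E$.

To see this, put $X=X_{v,v+1}$. If $K=0$ in $E$, then $K$ is reducible, so $XX^\dagger=c\,1$ at both points. Then also $X^\dagger X=c\,1$. Since $W^\dagger W$ contains $X^\dagger X$, it cannot occur in a critical walk. The argument for $H$ is the same.

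### C. Walks that follow a double bounce

Suppose $K^2\not\approx0$ at some node $v$, and put $m=d-4\ge22$ and $X=X_{v,v+1}$. The eigenvalues $k_1,k_2,k_3$ of $K$ agree at the two points. They are distinct, since otherwise $K^2$ would be reducible. Choose $k_1\ne0$. Then $P=(K-k_2)(K-k_3)$ has rank one at each point, and $PX\ne0$.

Let $N_t^u$ be the dimension, modulo $\approx$, of the span of the walks $K^2a$, where $a$ goes from $v$ to $u$ in $t$ steps. This is the rank of the matrix $T(K^2ab^\dagger)$ with $|a|=t$ and $|b|=m-t$. We have

$$
N_t^u=N_{m-t}^u,\qquad \sum_{t=0}^m N_t^u\le6 . \tag{10}
$$

The first relation follows by taking adjoints. For the second, the pairs of values of $Pa$ lie in a space of dimension six. If $Pa$ is a combination of terms $Pa'$ with $|a'|<|a|$, then $K^2a$ is reducible. Counting dimensions length by length gives the bound.

If $K^2X\approx0$, the bound at $u=v+1$ improves to four:

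- The nonzero element $PX$ uses one dimension, although $N_1^{v+1}=0$.
- For $|a|\le m-1$ we have $\Delta(PaX^\dagger)=0$, because $T(K^2aX^\dagger)=T(K^2Xa^\dagger)^*=0$. This is a nontrivial linear condition on the six-dimensional space, so it removes a second dimension.

Put $N_t=\sum_uN_t^u$, which is at least one for $0\le t\le m$. We call a time $t<m/2$ *thin* if $N_t=1$.

**Lemma 2.** *There are at least five thin times, and at least six if $K^2X\approx0$. Let $t$ be thin and let $K^2a\not\approx0$ with $|a|=t$. In any critical walk $K^2w$, the first $t$ steps of $w$ can be replaced by $a$ without destroying criticality. There is also a critical walk of the form $K^2a\,b\,a^\dagger$ with $|b|>0$.*

*Proof.* If there are $n$ thin times, then $\sum_tN_t\ge2(m-n)+1$. The sum is at most 36, or at most 34 if $K^2X\approx0$. Hence $n\ge m-17\ge5$, or $n\ge m-16\ge6$, respectively.

At a thin time, all nonzero elements $K^2a$ are proportional, which justifies the replacement. For the last statement, make the replacement, take the adjoint, and make it again. ∎

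## V. EXCLUSION OF ORDERS ABOVE 24

Since $d>24$, a critical walk visits some node $v$ at least five times, and Lemma 1 applies there. We choose the basis of $E$ to contain both $W$ and $W^\dagger$ whenever they are independent in $E$. We now exclude each word in Eq. (9).

### A. Repeated excursions are simple

An excursion $x$ that is not simple turns back somewhere. It therefore contains a bounce $G$, based at another node, that avoids $v$. If $x$ occurs twice in a critical word, (R1) lets us move $G$ from one copy to the other. The two copies become excursions $x_+$ and $x_-$ of lengths $|x|\pm2$, and both must be nonzero in $E$.

First let $r=6$. If $x$ were not simple, the move would give three different lengths $|x|$ and $|x|\pm2$ in the two-dimensional space $E$. So $x$ is simple, and likewise $y$. Then $d=3|x|+3|y|\ge26$ forces $\{x,y\}=\{W,W^\dagger\}$. But (R4) then gives an element of length 2 in $E$, a contradiction. This argument applies at every node, so

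$$
\text{no critical walk visits a node more than five times.} \tag{11}
$$

Now let $r=5$.

- In $x^2yxz$, a nonsimple $x$ would visit the base of $G$ twice. This gives six visits, contrary to Eq. (11).
- In $x^2y^2z$, moving $G$ forces $\{|y|,|z|\}=\{|x|-2,|x|+2\}$. The new word then has no excursion of length $|x|$, so its excursions do not span $E$. The same argument applies to $y$.

Thus every repeated letter is simple. Up to reflection, the remaining possibilities are those of the next four subsections.

### B. Words containing both bounces

Suppose that $K^2H^2z$ or $K^2HKz$ is critical. If a time $t\ge4$ were thin, the walk $K^2aba^\dagger$ of Lemma 2 would contain $H$ four times in the first case, or $K$ four times in the second. This contradicts (R2). So there are at most four thin times, contrary to Lemma 2.

### C. Two bounces and two windings

We show that at no node can a critical walk consist of two bounces, two windings and one further excursion. This covers $x^2y^2z$ when one of $x,y$ is a bounce and the other is a winding.

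Suppose such a walk exists at $v$. The fifth excursion $z$ has length $d-16\ge10$, so $E$ has one-dimensional parts of lengths $2$, $6$ and $d-16$. In particular, $W$ and $W^\dagger$ are nonzero and proportional in $E$.

By Lemma 1, after a reflection if necessary, $K^2W^2z$ or $W^2K^2z$ is critical. Taking the adjoint in the second case, we obtain a critical walk in which $K^2$ is followed by two windings. Each of the two may be given either orientation.

The node $v+1$ is therefore reached at the times $t=1,5,7,11$. By the symmetry in Eq. (10), $N_t^{v+1}\ge1$ also at $t=m-11,\,m-7,\,m-5,\,m-1$. Since $m\ge22$, these are at least seven different times. This contradicts the bound in Eq. (10).

### D. Other words with repeated windings

We reduce these words to Sec. V C by reading them at the node $v+1$. Write $\tilde K=X^\dagger X$ for the bounce from $v+1$ to $v$. Write $Q$ for the excursion from $v+1$ that goes five steps forward and five steps back. In the lists of excursions at $v+1$, the symbols $W,W^\dagger$ denote the windings based there.

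**The words $W^2W^{\dagger2}z$ and $W^{\dagger2}W^2z$.** By (R4), $z$ is a bounce, and we may take $z=K$. Put $\alpha=T(W^2KW^{\dagger2})$ and $\beta=T(KW^2W^{\dagger2})$, which are not both zero. Equation (7) gives

$$
T(WKWW^{\dagger2})=-\alpha-\beta . \tag{12}
$$

At $v+1$, each of the walks $KW^2W^{\dagger2}$ and $WKWW^{\dagger2}$ consists of the excursions $\tilde K,\tilde K,W,W^\dagger,Q$. Neither is critical, by Sec. V C. Hence $\alpha=\beta=0$, a contradiction.

**The word $W^2yWz$, with $W$ and $W^\dagger$ independent in $E$.** By (R3) we may take $y=W^\dagger$, and by (R4) we may take $z=K$. At $v+1$, the walk $W^2W^\dagger WK$ consists of $W,Q,\tilde K,W,\tilde K$. This is excluded by Sec. V C.

**The word $W^2yWz$, with $W^\dagger$ proportional to $W$ in $E$.** The orientation of each winding can now be changed freely, so (R4) shows that $H$ and $K$ are both nonzero in $E$. By (R3) we may assume $|y|=2$. Then $|z|=d-20\ge6$, so $y$ can be taken to be either bounce.

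Suppose $z$ leaves and returns through the same neighbor of $v$. Choosing $y$ toward that neighbor gives at least $3+1+2=6$ visits, contrary to Eq. (11).

So, after a reflection, $z$ leaves through $v+1$ and returns through $v-1$. The walk $W^2zW^\dagger K$ is critical, and by Eq. (11) the excursion $z$ visits $v+1$ only once. At $v+1$ this walk consists of $\tilde K,\tilde K,W,W$ and one further excursion. This is again excluded by Sec. V C.

### E. Three bounces and two longer excursions

Only the word $K^2yKz$ with $|y|,|z|\ge4$ remains. By (R3), $K^2zKy$ is also critical, so we may assume $\ell=|y|\le|z|$. Since all other forms have been excluded, every critical product of five excursions at $v$ contains exactly three of length 2.

**Step 1: all thin times are less than $\ell$.**

If $|z|=\ell$, then $m/2=\ell+1$. By (R3), $K^2y$ and $K^2z$ are independent modulo $\approx$, so the time $\ell$ is not thin.

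If $|z|>\ell$, a thin time $t\ge\ell$ would give, by Lemma 2, a critical walk $K^2y\,f\,y^\dagger$. Here $f$ is a loop of length $|z|-\ell+2>2$, and it is a single excursion by Eq. (11). This walk has only two excursions of length 2, which is impossible.

Lemma 2 now implies $\ell\ge6$.

**Step 2: $y$ can turn back only at its midpoint.**

In $B_v$, every loop shorter than $\ell$ is a multiple of a power of $K$. Since $\dim B_v=18$, induction on the length shows that it equals the same polynomial in $K$ at both points.

Suppose that $y$ turns back at a time $t+1<\ell/2$. Its initial parts $a$ and $a'$, of lengths $t$ and $t+2$, end at the same node. Hence

$$
aa^\dagger=f(K),\qquad a'a^\dagger=g(K) \tag{13}
$$

for some polynomials $f$ and $g$.

If $f(k_i)=0$, then $\prod_{j\ne i}(K-k_j)\,a=0$ at both points. This would make $K^2a$ reducible, although it begins a critical walk. So $f(K)$ and $a$ are invertible, and $a'=g(K)f(K)^{-1}a$. It follows that

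$$
Pa'=\frac{g(k_1)}{f(k_1)}\,Pa . \tag{14}
$$

Thus $K^2a'$ is reducible, although it too begins a critical walk. This is a contradiction.

The same argument applies to $y^\dagger$, because $K^2y^\dagger Kz^\dagger$ is critical. Therefore $y$ is either a winding or has the form $cc^\dagger$, where $c$ is a straight path of length $s=\ell/2$ with $3\le s\le5$.

If $y$ is a winding, then $|z|\ge14$, so $W$ and $W^\dagger$ are proportional in $E$. Both can follow $K^2$, and they are at different nodes at the times $1,2,4,5$. By Step 1, only the times 0 and 3 can be thin, contrary to Lemma 2. Hence $y=cc^\dagger$.

**Step 3: $z$ can be chosen to begin like $y$.**

There is a thin time $t$ with $4\le t<\ell$. By Lemma 2 applied to $K^2zKy$, we may replace the first $t$ steps of $z$ by those of $y$. The result is still an excursion of the same length.

If $y$ started toward $v+1$, this node would now be visited at least $3+2+1=6$ times. So $y$ starts toward $v-1$.

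Either $K^2X\approx0$, and there are at least six thin times, or $K^2X\not\approx0$, and the time 1 is not thin. In both cases there is a thin time $t\ge5$. We may therefore assume that $z$ and $y$ share their first five steps.

**Step 4: contradiction.**

Let $G$ be the bounce at the midpoint of $y$. The excursion $z$ also contains $G$. For $s\le4$ this is because $G$ lies within the first five steps. For $s=5$, the sixth step of $z$ must turn back, since otherwise $|z|=6<\ell$.

We move $G$ between $y$ and $z$ by (R1). It cannot be moved out of $y$, because $E$ has no part of length $\ell-2$. So it moves into $y$, and the resulting excursion $y_+$ is nonzero in $E$.

This forces $|z|=\ell+2$ and $d=4s+8$, so $s=5$ by Eq. (5). Moreover, $y_+$ is proportional to $z$ in $E$, so $K^2yKy_+$ is critical. The midpoint of $y$ is the node $v-5=v+1$, and this walk visits it $3+1+2=6$ times. This contradicts Eq. (11).

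All cases have been excluded. Hence $d\le24$, which proves part (i) of the theorem.

## VI. CONCLUSION

We have shown that the trace invariants of order at most 24 determine the quark sector of the three-generation universal seesaw model up to a WBT. Their imaginary parts give necessary and sufficient conditions for CP conservation on the whole parameter space. No set of polynomial invariants of lower order can do this.

The point that requires order 24 has degenerate singlet masses. When all six matrices have distinct nonzero singular values, Sec. III B shows that at least order 18 is needed. We have not determined the optimal order on that smaller set, which lies between 18 and 24. We have also not addressed the smallest number of invariants in a complete set, or the optimal order for more than three generations.

## APPENDIX A: PROOF OF LEMMA 1

By Eq. (7), the algebra $\mathfrak m$, modulo its part of length $d$, satisfies $x^3=0$. In characteristic zero this identity implies that every product of six elements vanishes [12]. Hence $\mathfrak m^7=0$, and $r$ is 5 or 6.

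**A lower bound on the dimension.** Fix a basis of $E$ consisting of excursions, which we call letters. Let $\rho_j$ be the rank of the matrix $T(ab)$, where $a$ runs over words of $j$ letters and $b$ over words of $r-j$ letters. Then $\rho_0=1$ and $\rho_j=\rho_{r-j}$. Since $T(\mathfrak m^{r+1})=0$, we have $\dim(\mathfrak m^j/\mathfrak m^{j+1})\ge\rho_j$. Therefore

$$
18\ \ge\ \dim B_v\ \ge\
\begin{cases}2(1+\rho_1+\rho_2),& r=5,\\[2pt] 2(1+\rho_1+\rho_2)+\rho_3,& r=6.\end{cases} \tag{A1}
$$

Give the letters generic real weights, and let $\lambda$ be the content of largest weight among critical words of $r$ letters. Rescale each letter by $e^{\sigma\cdot\text{weight}}$, normalize, and let $\sigma\to\infty$. Only words of content $\lambda$ survive, and ranks cannot increase in this limit.

The limiting matrix is block diagonal according to the content of $a$. Each content realized by $j$ cyclically consecutive letters of a critical word of content $\lambda$ thus contributes at least one to $\rho_j$.

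**Normal forms.** By (R2), no letter occurs more than three times. By (R1), we can arrange that every repeated letter occurs as a square, since moving one letter next to its copy does not split the square of another. A letter $x$ that occurs three times then appears as $x^2axb$, with $a$ and $b$ nonempty by Eq. (7). By (R3), $a$ and $b$ may be exchanged. In particular, a word of content $(3,2)$ is never critical.

**No letter occurs three times.** The word then has $k\ge3$ distinct letters, each forming one block. Its $r$ cyclically consecutive pairs have distinct contents, so $\rho_1\ge k$ and $\rho_2\ge r$. The right side of Eq. (A1) is at least $2(1+k+r)$. This equals 18 for the content $(2,2,1)$ and is at least 20 otherwise.

**Some letter occurs three times.** Put $\gamma=T(x^2yxz)\ne0$. By Eq. (7) and (R3), the submatrix with rows $xy,\,yx$ and columns $xzx,\,zx^2$ is

$$
\begin{pmatrix}\gamma&0\\-\gamma&\gamma\end{pmatrix}, \tag{A2}
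$$

which has rank two. For the content $(3,1,1)$, the same holds with $y$ and $z$ exchanged.

For the content $(3,3)$, use Eq. (A2) with $z=y^2$. In addition, the submatrix with rows $x^2y,\,yx^2$ and columns $xy^2,\,y^2x$ is $\operatorname{diag}(\gamma,-\gamma)$. This block and its transpose each contribute two to $\rho_3$.

Counting the contents of consecutive letters in the other blocks gives the following lower bounds.

| Content | Critical word | $\rho_1$ | $\rho_2$ | $\rho_3$ | Right side of Eq. (A1) |
|---|---|---|---|---|---|
| $(3,1,1)$ | $x^2yxz$ | 3 | 5 | – | $\ge18$ |
| $(3,3)$ | $x^2yxy^2$ | 2 | 4 | 4 | $\ge18$ |
| $(3,2,1)$ | $x^2y^2xz$ | 3 | 4 | 4 | $\ge20$ |
| $(3,1,1,1)$ | $x^2yxzz'$ | 4 | 5 | 1 | $\ge21$ |

Thus $\lambda$ is $(2,2,1)$, $(3,1,1)$ or $(3,3)$, and all the inequalities used are equalities. This gives $\dim B_v=18$, with $\dim E=3$ for $r=5$ and $\dim E=2$ for $r=6$.

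With these dimensions, (R2) and (R3) leave only these contents for any critical word of $r$ letters. The normal forms are then those of Eq. (9). Finally, (R2) and (R3) show that $T$ vanishes on five factors from a two-dimensional subspace of $E$, and on six factors from a one-dimensional subspace. So the excursions of a critical walk with $r$ visits span $E$. ∎

## APPENDIX B: EXISTENCE OF A REAL WEAK BASIS

CP conservation does not imply a real basis in every model [15], so we prove it here. Decompose a CP conserving point into irreducible orthogonal blocks. A block and its complex conjugate occur with equal multiplicity. The direct sum of a block and its conjugate has a real basis, formed from real and imaginary parts.

It remains to treat a block equivalent to its own conjugate. It admits an antiunitary map $J$ that preserves each node and commutes with all $X_{uv}$. Schur's lemma gives $J^2=\pm1$. If $J^2=1$, an orthonormal basis of $J$-fixed vectors makes the block real.

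Suppose that $J^2=-1$. Then the block has even dimension at every node, hence dimension 0 or 2. Every bounce is Hermitian and commutes with $J$, so by Kramers degeneracy it is scalar. Every loop is then a multiple of a power of $W$ or $W^\dagger$, and $W$ is a multiple of a unitary matrix. The loops at a two-dimensional node therefore commute and have a common eigenvector. That vector generates a proper invariant subspace of the block, contradicting irreducibility. This completes the proof of part (ii). ∎

## REFERENCES

[1] Z. G. Berezhiani, Phys. Lett. B **129**, 99 (1983); A. Davidson and K. C. Wali, Phys. Rev. Lett. **59**, 393 (1987).

[2] K. S. Babu and R. N. Mohapatra, Phys. Rev. D **41**, 1286 (1990).

[3] C. Jarlskog, Phys. Rev. Lett. **55**, 1039 (1985); J. Bernabéu, G. C. Branco and M. Gronau, Phys. Lett. B **169**, 243 (1986).

[4] E. E. Jenkins and A. V. Manohar, JHEP **10** (2009) 094, arXiv:0907.4763.

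[5] *CP-odd and CP-even weak-basis invariants in the presence of vector-like quarks*, arXiv:2210.14248; *Flavor invariants for the SM with one singlet vector-like quark*, arXiv:2408.10325; *Vector-like quark doublets, weak-basis invariants and CP violation*, arXiv:2412.21201.

[6] R. Kawasaki, T. Morozumi and H. Umeeda, *Quark sector CP violation of the universal seesaw model*, arXiv:1306.5080.

[7] *Study of weak-basis invariants in the universal seesaw model using Hilbert series*, arXiv:2211.02359.

[8] T. Banno, J. Hisano, T. Kitahara and N. Osamura, *Radiative θ in left-right universal seesaw*, arXiv:2610.39697.

[9] L. Le Bruyn and C. Procesi, Trans. Amer. Math. Soc. **317**, 585 (1990).

[10] V. Futorny, R. A. Horn and V. V. Sergeichuk, Linear Algebra Appl. **519**, 278 (2017), arXiv:1701.08826.

[11] C. Procesi, Adv. Math. **19**, 306 (1976).

[12] G. Higman, Proc. Cambridge Philos. Soc. **52**, 1 (1956).

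[13] C. J. Pappacena, J. Algebra **197**, 535 (1997); Y. Shitov, Algebra Number Theory **13**, 1501 (2019).

[14] F. I. Sprung, *A log-log saving for matrix-algebra length and terseness*, arXiv:2607.16679; *A linear upper bound in Paz's length conjecture*, arXiv:2612.41381.

[15] I. P. Ivanov and J. P. Silva, Phys. Rev. D **93**, 095014 (2016).
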